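# Almost commuting $n$-tuples in compact simple Lie groups, for every $n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borel, Friedman and Morgan determined the components of the spaces of almost commuting pairs and triples in a compact simply connected simple Lie group $G$, and asked about longer tuples. We determine the number and the ranks of the components for every $G$, every length $n$ and every matrix of commutators. We also describe the moduli space and the rational cohomology of each component, and extend Witten's sum rule to all $n$.

## 1. Introduction

Let $K$ be a compact connected Lie group and let $\Lambda=\mathbb Z^n$, $n\ge2$. Let $C$ be an alternating bilinear form on $\Lambda$ with values in the centre $Z(K)$. Forms are written additively. Put
$$R_n(K,C)=\{x\in K^n:[x_i,x_j]=C(e_i,e_j)\}.$$
A change of basis of $\Lambda$ gives a homeomorphic space.

The *rank* of $x$ is the rank of its centralizer $Z(x)$. It is constant on each component $X$. Put
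$$P_n(K,C)=\sum_X t^{\operatorname{rk}X}.$$
Call $x$ *anisotropic* if $Z(x)^0=Z(K)^0$, and let $\pi_0^{\rm an}$ denote the set of anisotropic components. Throughout, $G$ is simple and simply connected.

### Previous results

* Borel, Friedman and Morgan [BFM] solved the problem for $n\le3$. Commuting triples were also treated by Kac–Smilga [KS] and Keurentjes [Ke]. The case $n>3$ is raised at the end of the introduction of [BFM]. Examples of quadruples and quintuples appear in [KS, dB].
* For all $n$, components have been counted in type $A$ [ACG, AC] and for commuting orthogonal matrices [HR].
* Yu [Yu] classified the closed abelian subgroups $A$ with $\dim Z(A)=\dim A$ in adjoint groups, and the finite ones in certain spin and half-spin groups. He also described the Weyl groups of the maximal ones. These are the subgroups underlying our components. Counting components from his lists would require the normalizers of the non-maximal subgroups as well, and the number of lifts to $G$. We do not use his classification.
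* Gille and Pianzola [GP] related rank zero tuples to anisotropic loop torsors. Baird [Ba] computed the rational cohomology of the component of the trivial tuple.

### Results

Write $q=2^n$, $p=2^{n-2}$, $y=3^{n-2}$ and $(m)_i=\prod_{j=0}^{i-1}(m-2^j)$. Let $g_i=\binom ni_2$ be the Gaussian binomial coefficient. Put
$$s_m=|\operatorname{Epi}(\mathbb Z^n,(\mathbb Z/m)^3)|\,/\,|SL_3(\mathbb Z/m)|,\qquad u=1763776\,g_7,\qquad w=56628\tbinom n5_3,$$
$$e=139749\,g_5+64591569\,g_6+18218703720\,g_7+2853552718080\,g_8+7844824121344\,g_9,$$
$$F=8(p)_2+\tfrac{2969}{168}(p)_3+\tfrac{271}{48}(p)_4+\tfrac{1181}{5040}(p)_5+\tfrac1{7560}(p)_6 .$$

**Theorem 1 (exceptional groups).** For commuting tuples:

| $G$ | $P_n(G,0)$ |
|---|---|
| $G_2$ | $t^2+s_2$ |
| $F_4$ | $t^4+s_2t+s_3+155g_5$ |
| $E_6$ | $t^6+s_2t^2+3^{n-3}s_3$ |
| $E_7$ | $t^7+s_2t^3+(s_3+868\cdot2^{n-5}g_5)t+2^{n-3}s_4+2^{n-1}u$ |
| $E_8$ | $t^8+s_2t^4+(s_3+868g_5)t^2+(s_4+357120g_6+u)t+s_5+s_6+w+e$ |

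If $C\ne0$ and $G=E_6$ or $E_7$, then $R_n(G,C)$ is empty unless $C$ has rank two over $\mathbb F_3$ or $\mathbb F_2$ respectively. In the rank two case,
$$P_n(E_6,C)=y\Big[t^2+s_2+\tfrac16(y-1)(y-3)\Big],$$
$$P_n(E_7,C)=p\Big[t^4+\tfrac12(p)_2t^2+\Big(\tfrac14p^2(p-1)+\tfrac8{21}(p)_3+\tfrac1{240}(p)_4\Big)t+s_3+F\Big].$$

For $n=3$ we have $s_m=\varphi(m)$, and we recover the counts and ranks of [BFM]. The space $\operatorname{Hom}(\mathbb Z^n,E_8)$ has $12$, $2160$ and $675985$ components for $n=3,4,5$.

The classical groups, including $\mathrm{Spin}(N)$ with arbitrary $C$, are treated in Theorem 3 in §3. Both theorems rest on the next one.

For a set $I$ of simple roots of $K$, let $L_I$ be the standard Levi subgroup and $S_I=Z(L_I)^0$. For a face $\sigma$ of the fundamental alcove of $G$, let $G_\sigma$ be the centralizer of $\exp\xi$, for $\xi$ in the interior $\sigma^\circ$. It is connected.

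**Theorem 2 (structure).**

1. The map $\coprod_I\pi_0^{\rm an}R_n(L_I,C)\to\pi_0R_n(K,C)$ is bijective. The union is over subsets $I$, not over their conjugacy classes.
2. Let $X$ be a component coming from $I$, and put $S=S_I$. Then $W=N_K(S)/L_I$ is a reflection group, and for some finite subgroup $\Gamma\subset S^n$,
$$X/K\cong(S^n/\Gamma)/W,\qquad H^*(X;\mathbb Q)\cong\big(H^*(K/S;\mathbb Q)\otimes H^*(S^n;\mathbb Q)\big)^W.$$
3. The maps $x\mapsto(\exp\xi,x)$, $\xi\in\sigma^\circ$, induce a bijection
$$\coprod_\sigma\pi_0^{\rm an}R_n(G_\sigma,C)\to\pi_0R_{n+1}(G,0\oplus C).$$
Components coming from $\sigma$ have rank $\dim\sigma$. Consequently, with $v$ running over the vertices of the alcove,
$$\sum_{X\in\pi_0R_{n+1}(G,0\oplus C)}(\operatorname{rk}X+1)\,t^{\operatorname{rk}X}=\sum_vP_n(G_v,C).$$

For $n=2$ and $t=1$ the right side is $\sum_v|\pi_1G_v|$, the dual Coxeter number. This case is Witten's sum rule, proved in [BFM].

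**What is new.** The main new results are Theorem 1 and Theorem 3(c) for $n\ge4$. To my knowledge they give the first complete enumeration beyond triples. Theorem 2(2) extends Baird's theorem, by his method, to all components.

Parts 1 and 3 of Theorem 2 are compact analogues of the Witt–Tits and Bruhat–Tits decompositions in Galois cohomology [BoT, BrT, GP], and we prove them directly. The twist in Lemma 1 corresponds to isotopy of Lie tori [ABFP]. The link between spin groups and binary codes is due to Wood [Wo]; see also [ORS].

**Conventions.** A *class* means a conjugacy class of rank zero tuples. For $\chi\in\operatorname{Hom}(\Lambda,Z(K))$, the *twist* $\chi x$ is the tuple $(\chi(e_i)x_i)$. Twisting by an element of
$$E_C=\{C(\lambda,\cdot):\lambda\in\Lambda\}$$
is conjugation by $x(\lambda)=x_1^{\lambda_1}\cdots x_n^{\lambda_n}$. The derived group of $L$ is written $L'$.

## 2. Proof of Theorem 2

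We first recall the description of components from [BFM, §2]. Let $S$ be a maximal torus of $Z(x)$ and let $L=Z(S)$. Then $S=Z(L)^0$ and $x$ is anisotropic in $L$.

Every $x'\in S^nx$ has $Z_L(x')=Z_L(x)$, so $S$ is also a maximal torus of $Z(x')$. Hence the compact connected sets $K\cdot S^nx$ partition $R_n(K,C)$. There are finitely many of them, because a compact semisimple group has finitely many classes of almost commuting $n$-tuples [BFM, Prop. 2.2.1]. So these sets are the components. In particular:

> $(*)$ $\pi_0^{\rm an}R_n(L,C)$ is the set of orbits of $\operatorname{Hom}(\Lambda,S\cap L')$ on the classes of $C$-tuples in $L'$.

**Lemma 1.** Let $Y=L\cdot S^nx$, and let $\alpha$ be a nonzero weight of $S$ on $\mathfrak k_{\mathbb C}$. Some element of $N_K(S)$ preserves $Y$ and acts on $\mathfrak s$ as the reflection in $\ker\alpha$.

*Proof.* The operators $\operatorname{Ad}x_i$ commute and preserve the $\alpha$-weight space. Take a common eigenvector in it, with eigenvalues $\lambda_i$. Choose $t_i\in S$ with $\alpha(t_i)\lambda_i=1$, and put $x'=(t_ix_i)$. Then $\alpha$ is a root of $Z(x')^0$ with respect to its maximal torus $S$. A representative of the corresponding reflection normalizes $S$ and $L$, and fixes $x'\in Y$. ∎

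**Part 1.** Surjectivity was shown above. Suppose $(I,Y)$ and $(I',Y')$ give the same component. By conjugacy of maximal tori, some $g\in K$ carries $(S_I,Y)$ to $(S_{I'},Y')$.

By Lemma 1, the stabilizer of $(S_I,Y)$ is transitive on the chambers cut out in $\mathfrak s_I$ by the weights. So we may assume that $g$ carries the face of the dominant chamber indexed by $I$ to the face indexed by $I'$. Each adjoint orbit meets the closed dominant chamber exactly once. Hence $I=I'$ and $g\in L_I$, so $Y=Y'$.

**Part 2.** The same argument, applied to any $g\in N_K(S)$, shows that the reflections of Lemma 1 generate $W$. Simple reflections of $W$ correspond to linearly independent weights. We can therefore choose the $t_i$ in Lemma 1 to work for all of them at once. So we may assume that every element of $W$ has a representative fixing $x$.

Let $N\subset N_K(S)$ be the stabilizer of $S^nx$. Conjugacy of maximal tori gives $X/K=S^nx/N$. The subgroup $N\cap L$ acts by translations, through a group $\Gamma\subset(S\cap L')^n$. Since $N/(N\cap L)=W$, the first formula follows.

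The fibre of $K\times_NS^nx\to X$ over $x'$ is the space of maximal tori of $Z(x')^0$, which is rationally acyclic. By the Vietoris–Begle theorem,
$$H^*(X;\mathbb Q)=H^*(K/S\times S^nx;\mathbb Q)^{N/S}.$$
Here $N/S$ is finite, since $(N\cap L)/S$ is the centralizer of the image of $x$ in $L/S$. Elements of $N\cap L$ act by maps homotopic to the identity, because $L$ and $S^n$ are connected. This gives the second formula.

**Part 3.** If $x$ is anisotropic in $G_\sigma$, then $Z(\exp\xi,x)^0=Z(G_\sigma)^0$. This torus has dimension $\dim\sigma$.

*Surjectivity.* Given $(x_0,x)$, let $S$ be a maximal torus of its centralizer. Replace $x_0$ by a generic element of $Sx_0$. Then the connected group $Z(x_0)$ centralizes $S$, so $x$ is anisotropic in $Z(x_0)$. Now conjugate $x_0$ into the exponential of the alcove.

*Injectivity.* Fix $\sigma$ and $Y\in\pi_0^{\rm an}R_n(G_\sigma,C)$. Let $S=Z(G_\sigma)^0$, and let $\mathfrak a$ be the affine span of $\sigma$. The associated component is $G\cdot(\exp\mathfrak a\times Y)$. The set
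$$\mathfrak a^\circ=\{\xi\in\mathfrak a:Z(\exp\xi)=G_\sigma\}$$
is the complement of a locally finite hyperplane arrangement, and $\sigma^\circ$ is one of its chambers.

Let $\tau$ be a facet of $\sigma$. Since $Z_{G_\tau}(S)=G_\sigma$, Lemma 1 applies inside $G_\tau$. It gives an element that preserves $Y$ and acts on $\exp\mathfrak a$ as the reflection in $\tau$. These reflections preserve $\mathfrak a^\circ$, so they generate a group that is transitive on its chambers.

Suppose now that $\xi'\in\sigma'^\circ$, that $x'$ is anisotropic in $G_{\sigma'}$, and that $(\exp\xi',x')$ is conjugate to $(\exp\xi,x)\in\exp\mathfrak a\times Y$. Then $S$ is central in $Z(\exp\xi)$, so $\xi\in\mathfrak a^\circ$. By the preceding paragraph we may assume $\xi\in\sigma^\circ$. The alcove is a fundamental domain for conjugation. Hence $\xi=\xi'$, $\sigma=\sigma'$, and the conjugating element lies in $G_\sigma$. Thus $x'\in Y$.

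Finally, the standard Levi subgroups of $G_v$ are the $G_\sigma$ with $v\in\sigma$, and $\sigma$ has $\dim\sigma+1$ vertices. So Part 1 gives the sum rule. ∎

## 3. The classical groups

### Unitary tuples

Let $\eta$ be a $U(1)$-valued alternating form of finite order. Its *index* is $d=|E_\eta|^{1/2}$. By the Stone–von Neumann theorem, the irreducible unitary $\eta$-tuples have dimension $d$ and are all twists of one of them. A twist by $\chi$ is conjugate to the original exactly when $\chi\in E_\eta$.

So $SU(N)$ has rank zero $\eta$-tuples only when $d=N$. Their classes then form a torsor under $\operatorname{Hom}(\Lambda,\mu_N)/E_\eta$.

Consider $\prod SU(N_j)$, with centre $Z$ and forms $\eta_j$ of index $N_j$, and put $E=\prod E_{\eta_j}$. For a subgroup $D\subset Z$, the number of $\operatorname{Hom}(\Lambda,D)$-orbits of classes is therefore
$$|Z/D|^n\,|E\cap\operatorname{Hom}(\Lambda,D)|\,/\,|E|. \tag{1}$$

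### Self-dual tuples

Let $V=\operatorname{Hom}(\Lambda,\mathbb F_2)$, and let $\eta$ be a mod 2 form of rank $2k$. Choose a basis with $\eta=\sum_{i\le k}e^*_{2i-1}\wedge e^*_{2i}$. Put $V'=\langle e_i^*:i>2k\rangle$, so that $V=E_\eta\oplus V'$.

An irreducible $\eta$-tuple is determined by the scalars $x_1^2,\dots,x_{2k}^2,x_{2k+1},\dots,x_n$. It is self-dual exactly when they are all $\pm1$. So the self-dual irreducibles are pairs $b=(Q_b,v_b)$. Here $Q_b$ is a quadratic form on $\mathbb F_2^{2k}$ with polarization $\eta$, recording the squares, and $v_b\in V'$.

Such a pair is real if $\operatorname{Arf}Q_b=0$ and quaternionic otherwise. Call these two sets $\mathcal I^+$ and $\mathcal I^-$. Then $|\mathcal I^\pm|=2^{n-1}\pm2^{n-k-1}$.

For $b\in\mathcal I^+$, let $d_b\in V$ be its determinant. It equals $b$ if $k=0$, is a nonzero element of $E_\eta$ if $k=1$, and is $0$ if $k\ge2$.

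For $k=2$, the ten forms $Q$ of Arf invariant $0$ correspond to the ten decompositions $\eta=\beta_Q+\beta'_Q$ into forms of rank two. The form $Q$ is the sum of the anisotropic forms on the two planes.

For $B\subset\mathcal I^+$, define
$$\gamma(B)=\sum_{b\in B}b\otimes b,\qquad \sum_{b\in B}d_b\wedge v_b,\qquad \sum_{b\in B}\beta_{Q_b},\qquad 0$$
for $k=0$, $k=1$, $k=2$ and $k\ge3$ respectively. For $k=0$, let $\dim B$ be the dimension of the affine span of $B\subset V$.

Let $\epsilon$ generate the kernel of $\mathrm{Spin}(N)\to SO(N)$. A *volume element* is a lift of $-1\in SO(N)$. Given a central form $C$ for $\mathrm{Spin}(N)$, let $\eta$ be its image in $SO(N)$. Write
$$C(e_i,e_j)=\eta_{ij}\zeta+\gamma_{ij}\epsilon\qquad(i<j),$$
where $\eta_{ij},\gamma_{ij}\in\{0,1\}$ and $\zeta$ is a volume element. The first term is absent if $\eta=0$. This defines a mod 2 form $\gamma$, up to adding $\eta$.

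**Theorem 3.**

(a) If $C$ has index $d$, then $P_n(SU(N),C)=d^{\,n-2}t^{N/d-1}$ when $d\mid N$. Otherwise it is $0$.

(b) If $C$ has rank $2k$, then $P_n(Sp(N),C)=\sum_r\binom{|\mathcal I^-|}{2^{1-k}N-2r}t^r$ when $2^k\mid2N$. Otherwise it is $0$.

(c) For $N\ge5$, $P_n(\mathrm{Spin}(N),C)=\sum_B\ell(B)\,t^{r}$. The sum is over the subsets $B\subset\mathcal I^+$ such that
$$r=\tfrac12(2^{-k}N-|B|)\in\mathbb Z_{\ge0},\qquad\sum_{b\in B}d_b=0,\qquad\gamma(B)\equiv\gamma\pmod\eta .$$
The multiplicity $\ell(B)$ is as follows.

* For $k=0$ it is $2^{n-\dim B}$ if $r=0$, and $1$ otherwise.
* For $k=1$ it is $2p$ if $r=0$ and all the $d_b$ are equal, and $p$ otherwise.
* For $k\ge2$ it is $q$.

*Proof.* (a) A tuple is a direct sum of twists $\chi_jx^0$, $1\le j\le N/d$, of an irreducible $x^0$ of determinant one. Its Levi subgroup is $S(U(d)^{N/d})$. By Theorem 2(1), components correspond to the values of $\prod\chi_j$ in $\operatorname{Hom}(\Lambda,\mu_d)/E_C$.

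(b) and (c). Given a symplectic or orthogonal tuple, let $B$ be the set of irreducibles of the same type that occur with odd multiplicity. The tuple is the sum of the members of $B$ and of $r$ hyperbolic blocks $M\oplus M^*$, with $M$ irreducible. The torus $S$ rescales the $r$ summands $M$.

So $r$ is the rank, and $B$ is a complete invariant of the component, up to conjugation by $Sp(N)$ or $O(N)$. This proves (b). For (c), it remains to compute commutators and lifts. We use the following rule in the Clifford algebra.

> $(\dagger)$ Let $g\in SO(N)$ be an involution with $(-1)$-eigenspace $M$, and let $h\in SO(N)$ commute with $g$. The commutator of their lifts is $\det(h|M)$.

*Commutators.* Deform each hyperbolic block to two copies of a real irreducible. Repeated summands cancel in $\gamma(B)$. So it suffices to show that any sum of real irreducibles has the invariant $\gamma$ given by the formula for $\gamma(B)$.

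For $k\le1$ this is $(\dagger)$, applied to the involutions $x_i$ with $i>2k$. For $k\ge2$, each summand lies in $SO(2^k)$ and commutators multiply over the summands. So we consider a single irreducible.

If $k=2$, it generates $Q_8\circ Q_8\subset SO(4)$. Its commutator in $SU(2)\times SU(2)$ is $(\beta_Q,\beta_Q')$, as required.

If $k\ge3$, it generates an extraspecial group whose normalizer in $O(2^k)$ induces $O(Q)$. So $\gamma$ is fixed by a subgroup of index at most two, and hence by the simple group $\Omega^+_{2k}(2)$. This group acts absolutely irreducibly, so $\gamma\in\{0,\eta\}$.

*Orientation.* For $k=0$, a diagonal tuple commutes with a reflection, so $B$ gives one component in $SO(N)$. For $k\ge1$, conjugation by a reflection exchanges the two volume elements. So $B$ gives two components, and exactly one of them has the prescribed $C$.

*Lifts.* Twisting by $V\epsilon$ is transitive on the components above a given one. If $k=0$ and $r>0$, then $\epsilon$ lies in the torus $\tilde S$ covering $S$, so there is one lift.

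In all other cases $\epsilon\notin\tilde S$. By Theorem 2(1), the stabilizer then consists of the characters $[\tilde g,\tilde x(\cdot)]$, computed in $\tilde L/\tilde S$, where $g$ centralizes the image of $x$ in
$$L/S=PU(2^k)^r\times SO(2^k|B|).$$
In the last factor, $g$ changes the signs of some summands. By $(\dagger)$, this gives the direction space of $B$ if $k=0$, and the span of the $d_b$ if $k\ge1$.

Over a factor $PU(d)$, the double cover is $SU(d)/\mu_{d/2}$ and the centralizer is generated by the $x_i$. This contributes $E_\eta$ if $d=2$, and nothing if $d\ge4$. The index of the stabilizer is therefore $\ell(B)$. ∎

We shall need two cases in explicit form.

**The case $k=1$.** Sort $B$ by the determinants $e_1^*$, $e_2^*$, $e_1^*+e_2^*$ into three subsets $B_1,B_2,B_3\subset V'$. Write $\Sigma B_j$ for the sum of the elements of $B_j$. The conditions are that the $|B_j|$ have equal parity, and that
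$$\gamma\equiv e_1^*\wedge(\Sigma B_1+\Sigma B_3)+e_2^*\wedge(\Sigma B_2+\Sigma B_3). \tag{2}$$

**The case $k=2$.** Under $Sp_4(2)\cong S_6$, the space $\wedge^2E_\eta$ becomes $\mathbb F_2^6$, and $\eta$ becomes the all-ones vector. The ten classes $\beta_Q\bmod\eta$ become the partitions of six letters into two triples.

Four distinct partitions sum to zero exactly when they are the four partitions transversal to a perfect matching. So there are 15 such tetrads, and each $Q$ lies in 6 of them.

**Lemma 2.** Let $4\mid N$, and let $x$ be a rank zero tuple in $\mathrm{Spin}(N)$ with set $B$. Let $a\in V'$ satisfy $B+a=B$. Define a volume element $\zeta$ as follows.

* If $k=0$, take either one.
* If $k=1$ and $|B|\equiv2\pmod4$, take $\zeta=C(e_1,e_2)+\epsilon$.
* Otherwise take $\zeta=C(e_1,e_2)$.

Then the twist of $x$ by $a\zeta$ is conjugate to $x$.

*Proof.* Assume $a\ne0$. If $k=0$, the twist is conjugate to a twist by $\chi\epsilon$ for some $\chi\in V$. If $\lambda$ annihilates the direction space of $B$, then $x(\lambda)$ is central and $a(\lambda)=0$, so $\chi(\lambda)=0$. Thus $\chi$ lies in the direction space, and so it fixes the class.

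If $k\ge1$, write $\mathbb R^N$ as a sum of blocks $M\otimes\mathbb R^2$, one for each pair $\{b,b+a\}$. For $i>2k$, $x_i$ acts on a block as $\pm h^{a(e_i)}$, where $h=1\otimes\operatorname{diag}(1,-1)$. Let $g$ swap the coordinates of $\mathbb R^2$ in every block. We compute the conjugation by $g$ block by block.

On a block, $(x_1,\dots,x_{2k},g,h)$ is a real irreducible whose form has rank $2k+2$. Suppose $k\ge2$. By the computation of commutators above, the lifts satisfy $[g,h]=[x_1,x_2]$, and $[g,x_j]=1$ for $j\le2k$. So $g$ realizes the twist.

Suppose $k=1$. The dihedral groups $\langle x_1,x_2\rangle$ and $\langle g,h\rangle$ contain commuting complex structures on $\mathbb R^4$ that differ by more than a sign. These lie in different $SU(2)$ factors. So $[g,h]$ and $[x_1,x_2]$ are opposite volume elements on each of the $|B|/2$ blocks. By $(\dagger)$, the commutators $[g,x_1]$ and $[g,x_2]$ contribute only twists by $d_b\epsilon$, and these fix the class. ∎

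## 4. Counting subsets and forms

### Subsets

Let $\gamma$ be an alternating mod 2 form of rank $2j$, and put $\rho=q/4^j$. Let $A_d^\gamma$ be the number of $d$-subsets $B\subset V$ with $\sum_{b\in B} b\otimes b=\gamma$. The diagonal entries force $\Sigma B=0$.

Let $T_d$ be the number of *sequences* of length $d$ satisfying the same equation. Sorting sequences by their set of entries of odd multiplicity gives
$$\sum_dT_d\frac{\tau^d}{d!}=\sum_dA_d^\gamma\sinh^d\tau\,\cosh^{q-d}\tau.$$
Hence
$$\sum_dA_d^\gamma\theta^d=(1-\theta^2)^{q/2}\sum_dT_d\,\frac{(\operatorname{artanh}\theta)^d}{d!}. \tag{3}$$

Such a sequence is the same as an $n$-tuple of even-weight vectors in $\mathbb F_2^d$ with Gram matrix $\gamma$. Modulo the radical, the even-weight vectors form a symplectic space of dimension $2m$, where $m=\lfloor(d-1)/2\rfloor$. Choose first $j$ hyperbolic pairs, and then the isotropic span of the remaining vectors. For $d>0$ and $m\ge j$ this gives
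$$T_d=q^{\delta}\prod_{l=0}^{j-1}(4^{m-l}-1)2^{2(m-l)-1}\ \sum_{i=0}^{m-j}(\rho)_i\prod_{l=0}^{i-1}\frac{4^{m-j-l}-1}{2^{l+1}-1},$$
where $\delta=1$ for even $d$ and $\delta=0$ for odd $d$. In all other cases $T_d=0$, except that $T_0=1$ when $\gamma=0$.

Expanding (3) gives the following values.

*For $\gamma=0$:* $A_2=A_4=A_6=A_{10}=0$, and
$$A_8=\frac{q(q)_3}{1344},\qquad A_{12}=\frac{q(q)_5}{23040},\qquad A_{14}=\frac{q(q)_6}{56448},$$
$$A_{16}=q\Big[\frac{(q)_4}{322560}+\frac{7(q)_5}{61440}+\frac{13(q)_6}{73728}+\frac{169(q)_7}{12042240}\Big].$$
The 8-sets are the affine 3-planes. Removing or adding $0$ gives $A_7=g_3$ and $A_9=15g_4$. The 9-sets have dimension 4.

*For $\gamma$ of rank 2:*
$$A_8^\gamma=p(p)_2,\qquad A_{10}^\gamma=\tfrac{32}{21}p(p)_3,\qquad A_{12}^\gamma=p\big[\tfrac16(p)_2+5(p)_3+\tfrac{454}{105}(p)_4\big].$$

*For $\gamma$ of rank 4:* $A_{10}^\gamma=q[1+60(\rho)_1+160(\rho)_2]$.

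Next let $d$ be even. In an $\mathbb F_2$-space of size $M$, let $h_d(M)$ count the $d$-subsets with sum zero, and let $h'_d(M)$ count those with a given nonzero sum. Orthogonality of characters gives
$$h_d+(M-1)h_d'=\tbinom Md,\qquad h_d-h_d'=(-1)^{d/2}\tbinom{M/2}{d/2}.$$
Thus $h_2=0$, $h_2'=M/2$, and
$$h_4=\tfrac{M(M)_2}{24},\quad h_4'=\tfrac{M(M-2)(M-4)}{24},\quad h_6=\tfrac{M(M)_4}{720},\quad h_6'=\tfrac{M(M-2)(M-4)(M^2-9M+23)}{720},$$
$$h_8=M\big[\tfrac{(M)_3}{1344}+\tfrac{(M)_4}{384}+\tfrac{(M)_5}{1152}+\tfrac{(M)_6}{40320}\big].$$

We use two further observations about sets $B$ of even size.

* If $B+a=B$ with $a\ne0$, then $B$ is the preimage of a set $B'\subset V/a$. The equation for $B$ says that $|B'|$ is even and $a\wedge\Sigma B'=\gamma$.
* When a count of such sets, or of such pairs $(a,B)$, is written as $q\sum c_i(\rho)_i$, the $i$-th term counts those with $\dim B=2j+i$. Indeed, the direction space of $B$ contains $E_\gamma$. The number of affine subspaces of dimension $2j+i$ with this property is a constant multiple of $q(\rho)_i$. The number of solutions spanning a given one does not depend on $n$.

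The second observation lets us read off sums weighted by $\ell(B)=2^{n-\dim B}$.

### Forms

The number of mod 2 forms of rank $2k$ is $f_{2k}=(q)_{2k}/|Sp_{2k}(2)|$. Thus
$$f_2=g_2,\quad f_4=\tfrac2{15}g_2(p)_2,\quad f_6=\tfrac1{945}g_2(p)_4,\quad f_8=\tfrac1{1927800}g_2(p)_6 .$$

Fix a mod 2 form $\omega$ of rank two. There are $6(p-1)$ rank two forms $\beta$ for which $E_\beta\cap E_\omega$ is a line. These are exactly the rank two forms for which $\beta+\omega$ also has rank two. There are $\frac83(p)_2$ rank two forms with $E_\beta\cap E_\omega=0$.

Consider $\mu_4$-valued forms $\eta$ with $2\eta=e_1^*\wedge e_2^*$. There are $2p^2$ choices for the first two rows. The index of $\eta$ is four times the index of its restriction to $\langle e_3,\dots,e_n\rangle$. Hence:

> $(**)$ Over each mod 2 form of rank two lie $2p^2$ forms of index 4 and $p^2(p)_2/3$ forms of index 8.

If $2\eta$ has rank at least 4, then $\eta$ has index at least 16.

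### Summation

Put $\Delta f(n)=f(n+1)-f(n)$. We have $p(p)_i=(p)_{i+1}+2^i(p)_i$, and
$$\Delta(p)_{i+1}=(2^{i+1}-1)\,p(p)_i,\qquad g_2\,p(p)_i=\frac{|GL_{i+2}(2)|}{6\cdot2^i}\,\Delta g_{i+3}. \tag{4}$$
For a prime $l$, $\Delta s_l$ is $l^{n-2}$ times the number of rank two forms mod $l$. Also
$$s_6=s_2s_3,\qquad \Delta s_4=\tfrac14g_2p^3(9p-1),\qquad \Delta u=\tfrac{127}{15120}g_2p(p)_4 .$$

## 5. Exceptional groups: rank zero

**Lemma 3.** Let $G=E_6$ or $E_7$, and let $C\ne0$. If $R_n(G,C)$ is nonempty, then $C$ has rank two. In that case $\operatorname{Hom}(\Lambda,Z(G))/E_C$ acts freely on $\pi_0R_n(G,C)$.

*Proof.* We use the invariant $CS$ of [BFM, §11.1]. It is defined on triples with $[x_1,x_2]=c$ and $x_3\in Z(x_1,x_2)$, and it is constant on components. As a function of $x_3$, it is a homomorphism $Z(x_1,x_2)\to\mathbb R/\mathbb Z$. By its definition, $CS(x_1,x_2,c)=\langle\xi,\xi\rangle$, where $\exp\xi=c$. For $c\ne1$ this value is $4/3$ in $E_6$ and $3/2$ in $E_7$.

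Put $C$ in block normal form. If it had rank at least four, $c$ would be a commutator in $Z(x_1,x_2)$. This contradicts $CS(x_1,x_2,c)\neq0$.

If $C$ has rank two, a twist outside $E_C$ changes $CS(x_1,x_2,x_i)$ for some $i\ge3$. ∎

Let $a_n(K,C)$ be the number of classes. Theorem 2(3) gives
$$a_{n+1}(G,0\oplus C)=\sum_va_n(G_v,C).$$
Outside type $A$ we have $a_2=0$ [BFM, Prop. 4.1.1]. By Lemma 3, this recursion reaches every form we need.

Write $G_v=\tilde G_v/D$. These groups are read off from the extended Dynkin diagram [BFM, Cor. 3.1.3]. Then $a_n(G_v,C)$ is a sum over the lifts of $C$ to $\tilde G_v$. Each lift contributes the number of $\operatorname{Hom}(\Lambda,D)$-orbits of its classes.

In particular, if $\mu_m$ embeds in the centres of both factors, then
$$a_n\big((H\times SU(m))/\mu_m,\,0\big)=\sum_{\eta\text{ of index }m}a_n(H,\eta). \tag{5}$$
Indeed, twisting is transitive on the classes in $SU(m)$, and the stabilizer $E_\eta$ fixes every class in $H$.

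Below, a vertex whose contribution is not mentioned has a factor $SU(N)$ on which no lift has index $N$. It contributes zero.

### 5.1. $G_2$, $F_4$ and $E_6$

For $G_2$, the vertex groups are $G_2$, $SO(4)$ and $SU(3)$. By (5), $\Delta a_n=g_2p=\Delta s_2$.

For $F_4$, they are
$$F_4,\quad (Sp(3)\times SU(2))/\mu_2,\quad SU(3)^2/\mu_3,\quad (SU(4)\times SU(2))/\mu_2,\quad \mathrm{Spin}(9).$$
By (5) and Theorem 3,
$$\Delta a_n=g_2\tbinom p3+\Delta s_3+15\cdot2^{n-4}g_4=\Delta(s_3+155g_5).$$

For $E_6$, they are $E_6$ (three times), $(SU(6)\times SU(2))/\mu_2$ (three times) and $SU(3)^3/\mu_3$. If $C=0$, then $a_{n+1}-3a_n=y\,\Delta s_3$. So $a_n=3^{n-3}s_3$.

Now let $C=\omega$ have rank two. Each vertex of type $A_5A_1$ contributes $g_2py$, by (1).

In $SU(3)^3$ the lifts are $(\eta,\eta+\omega,\eta-\omega)$. All three have rank two exactly when $E_\eta$ is a plane meeting $E_\omega$ in a line. There are $12(y-1)$ such $\eta$. By (1), each contributes $9^n\cdot3/3^6=y^2/3$. Thus
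$$a_{n+1}-3a_n=3g_2py+4y^2(y-1).$$
The solution is $a_n=y\,[s_2+\frac16(y-1)(y-3)]$.

### 5.2. $E_7$ with $C=0$

Let $c$ generate the centre, and let $z$ be a volume element of $\mathrm{Spin}(12)$. Besides two copies of $E_7$, the vertex groups are as follows.

| $G_v$ | number of vertices | lift of $c$ |
|---|---|---|
| $(\mathrm{Spin}(12)\times SU(2))/\langle(z,-1)\rangle$ | 2 | $(\epsilon,-1)$ |
| $(SU(6)\times SU(3))/\mu_3$ | 2 | $(-1,1)$ |
| $SU(8)/\mu_2$ | 1 | $i$ |
| $(SU(4)^2\times SU(2))/\langle(i,i,-1)\rangle$ | 1 | $(-1,1,-1)$ |

Let $\eta$ have rank two. By (2), the sets $B$ for $(\mathrm{Spin}(12),\eta z)$ have $\Sigma B_1=\Sigma B_2=\Sigma B_3$. There are $3h_6(p)$ of them with sizes a permutation of $(6,0,0)$, and $(p-1)(p/2)^3$ with sizes $(2,2,2)$. Hence
$$a_n(\mathrm{Spin}(12),\eta z)=\tfrac1{120}p^2(p)_4+\tfrac18p^4(p-1).$$

We shall also need the number of orbits under twisting by $V(z+\epsilon)$. The two kinds of sets have translation stabilizers of order 1 and 2 respectively. The group $E_\eta(z+\epsilon)$ acts on classes as $E_\eta\epsilon$ does. By Lemma 2, each translation class of sets therefore gives $p$ orbits. The total is
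$$a^\flat=p\big[\tfrac1{240}(p)_4+\tfrac14p^2(p-1)\big]. \tag{6}$$

By (1), $SU(8)/\mu_2$ contributes $q^2f_6$. By (5) and $(**)$, the last vertex contributes $2g_2p^2\cdot p^3$. Adding the contributions,
$$a_{n+1}-2a_n=g_2p^2\big[\tfrac{127}{3780}(p)_4+\tfrac14p^2(9p-1)\big]=4p\,\Delta u+p\,\Delta s_4 .$$
So $a_n=2^{n-1}u+2^{n-3}s_4$.

### 5.3. $E_7$ with $C=\omega c$ of rank two

**Type $A_5A_2$.** By (1), the two vertices together contribute $2p\,\Delta s_3$.

**Type $A_7$.** The relevant lifts have index 8 and satisfy $2\eta=\omega$. By $(**)$ and (1), the contribution is $\frac13p^2(p)_2\cdot4p^2$.

**Type $A_3A_3A_1$.** The lifts are $(\eta+\omega,\eta,2\eta+\omega)$. By (1), a lift with indices $(4,4,2)$ contributes $mp^3/16$, where
$$m=\#\{\chi\in E_\eta\cap E_{\eta+\omega}:2\chi\in E_{2\eta+\omega}\}.$$

Suppose $2\eta=0$. For fixed $\eta$ of rank four, $\eta+\omega$ has rank four in two cases.

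* $E_\omega\subset E_\eta$ and $\eta\wedge\omega=0$. There are 15 such $\omega$, and $m=16$.
* $E_\omega\cap E_\eta$ is a line. There are $30(p-4)$ such $\omega$, and $m=8$.

For fixed $\omega$, double counting gives $2(p)_2$ and $4(p)_3$ forms $\eta$ respectively.

Suppose $2\eta\ne0$. Then $E_{2\eta}\cap E_\omega$ must be a line, so there are $6(p-1)\cdot2p^2$ forms $\eta$. With values in $\mathbb Q/\mathbb Z$, we can write $\eta=\frac14a\wedge b$ and $\eta+\omega=\frac14a\wedge(b+2b')$. This shows that $m=8$.

The total for this vertex is $2p^3(p-3)(p)_2+6p^5(p-1)$.

**Type $D_6A_1$.** The lifts are $(\eta z+\omega\epsilon,\alpha)$, where $\alpha=\eta+\omega$ must have rank two. We count the orbits of $E_\alpha z$ on the classes in $\mathrm{Spin}(12)$. Let $2k$ be the rank of $\eta$.

*Case $k=0$.* The group $E_\omega$ translates the $A_{12}^\omega$ sets $B$. Each nonzero element fixes
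$$h_6'(2p)=p\big[\tfrac16(p)_2+\tfrac13(p)_3+\tfrac2{45}(p)_4\big]$$
of them. By Lemma 2, it also fixes their lifts. Weighting by $\ell(B)$ and applying Burnside's lemma gives
$$p^2\big[\tfrac1{24}(p)_2+\tfrac3{16}(p)_3+\tfrac{39}{560}(p)_4\big].$$

*Case $k=1$.* There are $6(p-1)$ forms $\eta$. Choose a basis with $\eta=e_1^*\wedge e_2^*$ and $\omega=e_1^*\wedge e_3^*$. Condition (2) reads $\Sigma B_2=\Sigma B_3=\Sigma B_1+e_3^*$.

The twists by $e_1^*z$ and by $e_2^*z+e_3^*\epsilon$ are conjugations. So $E_\alpha z$ acts through the single twist $e_3^*(z+\epsilon)$. By Lemma 2, this twist fixes the lifts of every set that is stable under $e_3^*$. The possible sets are as follows.

| sizes | number of sets | number stable | $\ell$ |
|---|---|---|---|
| $(6,0,0)$ | $h_6'(p)$ | $\binom{p/2}3$ | $2p$ |
| $(2,4,0),(2,0,4)$ | $p\,h_4(p)$ | $p\binom{p/2}2$ | $p$ |
| $(0,4,2),(0,2,4)$ | $p\,h_4'(p)$ | $0$ | $p$ |
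| $(2,2,2)$ | $(p-2)p^3/8$ | $0$ | $p$ |

Burnside's lemma gives the total $\frac1{120}p^2(p)_2(p^3+62p^2+44p-152)$.

*Case $k=2$.* Here $E_\alpha\cap E_\omega=0$, and there are $\frac83(p)_2$ forms. The commutator is $\alpha z+\omega(z+\epsilon)$, so $E_\alpha z$ acts by conjugations.

We need the 3-sets with $\sum\beta_{Q_b}\equiv\omega$, and $\omega$ is itself one of the ten classes $\beta_Q$. With $\rho=p/4$, there are $\binom\rho3+9\rho\binom\rho2+6\rho^3$ such sets, each with $q$ lifts. The total is $\frac29p^2(p)_2(8p^2-15p+4)$.

Counting both vertices of type $D_6A_1$, we obtain
$$a_{n+1}-2a_n=2p\,\Delta s_3+2p^2\sum_i\psi_i(p)_i,$$
with the following coefficients.

| | $i=1$ | $2$ | $3$ | $4$ | $5$ |
|---|---|---|---|---|---|
| $A_7$ | 0 | 32/3 | 8 | 2/3 | 0 |
| $A_3A_3A_1$ | 24 | 88 | 51 | 4 | 0 |
| $D_6A_1$, $k=0$ | 0 | 1/24 | 3/16 | 39/560 | 0 |
| $D_6A_1$, $k=1$ | 0 | 9 | 15/2 | 3/4 | 1/120 |
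| $D_6A_1$, $k=2$ | 0 | 16 | 18 | 16/9 | 0 |
| sum $\psi_i$ | 24 | 2969/24 | 1355/16 | 36611/5040 | 1/120 |

By (4), $p\sum\psi_i(p)_i=\Delta F$. Hence $a_n=p(s_3+F)$.

### 5.4. $E_8$

Besides $E_8$, the vertex groups are
$$\frac{E_7\times SU(2)}{\mu_2},\quad\frac{E_6\times SU(3)}{\mu_3},\quad\frac{\mathrm{Spin}(10)\times SU(4)}{\mu_4},\quad\frac{SU(5)^2}{\mu_5},$$
$$\frac{SU(2)\times SU(3)\times SU(6)}{\mu_6},\quad\frac{SU(9)}{\mu_3},\quad\frac{SU(8)\times SU(2)}{\langle(i,-1)\rangle},\quad\frac{\mathrm{Spin}(16)}{\langle z\rangle},$$
where $z$ is a volume element. Formulas (1) and (5), together with §5.1 and §5.3, give six of the contributions.

| type | contribution |
|---|---|
| $E_7A_1$ | $s_3\Delta s_2+g_2pF$ |
| $E_6A_2$ | $s_2\Delta s_3+\frac16(y-1)(y-3)\Delta s_3$ |
| $A_1A_2A_5$ | $\Delta s_2\,\Delta s_3$ |
| $A_4A_4$ | $\Delta s_5$ |
| $A_8$ | $468\binom n4_3\,3^n$ |
| $A_7A_1$ | $\frac43g_2p^4(p)_2$ |

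Here $468\binom n4_3$ is the number of rank four forms mod 3.

The three terms involving $s_2$ sum to $\Delta s_6$. The second $E_6A_2$ term and the $A_8$ term sum to
$$(18720+37908)\,3^{n-4}\tbinom n4_3=\Delta w .$$

**Type $D_5A_3$.** Apply (5). There are $2g_2p^2$ forms of index 4 with $2\eta\ne0$. In a suitable basis each is $\zeta\,e_1^*\wedge e_2^*$. By (2), there are then $3\binom p3$ sets, with sizes a permutation of $(3,1,1)$, and each has $p$ lifts. This gives $g_2p^4(p)_2$.

The forms with $2\eta=0$ are $\gamma\epsilon$, with $\gamma$ of rank four. Using $A_{10}^\gamma$, they give
$$f_4\,q\rho\,[1+30(\rho)_1+40(\rho)_2],\qquad\rho=p/4.$$

**Type $D_8$.** The lifts are $\eta z$, where $\eta$ has rank $2k\le8$. Put $\rho=|V'|=q/4^k$. The group $E_\eta z$ acts by conjugations, and $V'z$ translates $B$. By Lemma 2 and Burnside's lemma, each of the $f_{2k}$ forms contributes
$$m_k=\frac1\rho\sum_{a\in V'}\ \sum_{B=B+a}\ell(B).$$

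*Case $k=0$.* The pairs $(a,B)$ number $A_{16}+(q-1)h_8(q/2)$. Weighting them by $2^{-\dim B}$ gives
$$m_0=q\Big[\frac{(q)_4}{322560}+\frac{(q)_5}{163840}+\frac{7(q)_6}{2359296}+\frac{257(q)_7}{2205\cdot2^{20}}\Big].$$

*Case $k=1$.* By (2), the sizes are permutations of $(8,0,0)$, $(4,4,0)$ or $(4,2,2)$. Only the first two kinds can be stable under some $a\neq0$. Thus
$$m_1=6h_8(p)+3h_4(p)^2+\tfrac34p^2(p-1)h_4'(p)+(p-1)\Big[6\tbinom{p/2}4+3\tbinom{p/2}2^2\Big].$$

*Case $k=2$.* The four forms $Q_b$ are all equal, or equal in pairs, or make up one of the 15 tetrads. Thus
$$m_2=16\Big[10\tbinom\rho4+45\tbinom\rho2^2+15\rho^4+(\rho-1)\tbinom{5\rho}2\Big].$$

*Cases $k=3,4$.* Here $B$ is an arbitrary subset of $\mathcal I^+$ of size 2 or 1. Thus
$$m_3=64\Big[\tbinom{36\rho}2+18\rho(\rho-1)\Big],\qquad m_4=136q .$$

Altogether,
$$\Delta a_n=\Delta(s_5+s_6+w)+g_2p\sum_i\phi_i(p)_i,$$
with the following coefficients.

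| | $i=2$ | $3$ | $4$ | $5$ | $6$ |
|---|---|---|---|---|---|
| $E_7A_1$ | 8 | 2969/168 | 271/48 | 1181/5040 | 1/7560 |
| $A_7A_1$ | 256/3 | 448/3 | 112/3 | 4/3 | 0 |
| $D_5A_3$, $2\eta\ne0$ | 64 | 112 | 28 | 1 | 0 |
| $D_5A_3$, $2\eta=0$ | 8/15 | 122/15 | 19/3 | 1/3 | 0 |
| $D_8$, $k=0$ | 1/840 | 3/320 | 7/384 | 257/94080 | 0 |
| $D_8$, $k=1$ | 1/2 | 163/56 | 23/24 | 1/24 | 1/6720 |
| $D_8$, $k=2$ | 8 | 20 | 209/36 | 2/9 | 0 |
| $D_8$, $k=3$ | 0 | 0 | 8/3 | 37/210 | 0 |
| $D_8$, $k=4$ | 0 | 0 | 0 | 0 | 4/14175 |
| sum $\phi_i$ | 139749/840 | 2083599/6720 | 99949/1152 | 943755/282240 | 511/907200 |

By (4), $g_2p\sum\phi_i(p)_i=\Delta e$. Hence $a_n=s_5+s_6+w+e$.

## 6. Exceptional groups: positive rank

By Theorem 2(1) and $(*)$, it remains to count the orbits of $\operatorname{Hom}(\Lambda,S\cap L')$ on the classes in $L'$, for each proper standard Levi subgroup $L$. We use Bourbaki's numbering of the simple roots and the equality $Z(L)=Z(G)S$.

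### 6.1. The case $C=0$

By Theorem 3, $L'$ has no factor of type $A$ or $C$. Since $A_{10}=0$, it has no factor of type $D_5$ either. So either $L$ is the maximal torus, which gives the leading term, or $L'$ has type $B_3$, $D_4$, $D_6$, $D_7$, $E_6$ or $E_7$. Each of these types occurs for at most one subset $I$.

In these cases $S\cap L'=Z(L')$, with one exception. For $D_6\subset E_7$ we have $S\cap L'=\langle z\rangle$.

**Types $B$ and $D$.** Type $B_3$ gives $A_7=s_2$ orbits. For $D_m$, the orbits under the full centre are the translation classes of $2m$-sets with $\gamma=0$. By §4, their numbers are
$$s_2\ \ (D_4),\qquad \tfrac1q\big(A_{12}+(q-1)h_6(q/2)\big)=868g_5\ \ (D_6),\qquad \tfrac1qA_{14}=357120g_6\ \ (D_7).$$
For $D_6\subset E_7$, Lemma 2 shows that each translation class gives $\ell(B)=2^{n-5}$ orbits.

**Types $E_6$ and $E_7$.** Let $H=L'$, and let $b_n$ be the required number. Apply Theorem 2(3) to $G$. The faces giving components of this Levi type have $G_\sigma=S\cdot H_v$ up to conjugacy, where $H_v$ is a vertex group of $H$. Every $H_v$ arises in this way, by taking a generic element of $S\exp v$.

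The diagram of $G'_\sigma$ is obtained by deleting the nodes of $\sigma$ from the extended diagram. The order of $\pi_1G'_\sigma$ is the gcd of the marks of the deleted nodes. By inspection, each group $H_v$ that has rank zero commuting tuples occurs for exactly one face. The deleted nodes have the following marks.

| $H_v$ | in $G=E_7$ | in $G=E_8$ |
|---|---|---|
| $E_6$ | 1, 1 | 1, 2, 3 |
| $A_2A_2A_2$ | 3, 3 | 3, 6, 3 |
| $E_7$ | | 1, 2 |
| $D_6A_1$ | | 2, 2 |
| $A_7$ | | 4, 2 (adjacent) |
| $A_3A_3A_1$ | | 4, 4 |

So $\Delta b_n$ is the sum, over the proper subgroups $H_v\subset H$ in this table, of the number of $\operatorname{Hom}(\Lambda,Z(H))$-orbits of classes in $H_v$. Also $b_2=0$.

For $H=E_6$, formula (1) gives $y$ orbits for each rank two form mod 3. So $b_n=s_3$.

For $H=E_7$, formulas (6) and (1) give
$$\Delta b_n=g_2a^\flat+qf_6+2g_2p^2\cdot p^2=\Delta u+\Delta s_4 .$$
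So $b_n=u+s_4$.

### 6.2. The case $C=\omega c$ of rank two

Now $L'$ must contain $c$. By Lemma 3, the count for $L$ is $|Z(G)|^{n-2}$ times the number of classes taken up to twisting by all of $Z(L')$.

In $E_6$, the condition $c\in L'$ means $I\supset\{1,3,5,6\}$. The index condition in type $A$ excludes $A_5$ and $A_2A_2A_1$. This leaves $A_2A_2$, which contributes $yt^2$.

In $E_7$, we have $c=\exp\frac12(\alpha_2^\vee+\alpha_5^\vee+\alpha_7^\vee)$, so $I\supset\{2,5,7\}$. The index condition allows no factors of type $A$ other than copies of $A_1$ at these three nodes. Four subsets remain.

* Type $A_1A_1A_1$ contributes $pt^4$.
* For type $D_4A_1$, $c$ projects to $\epsilon\in\mathrm{Spin}(8)$. The number of translation classes is $\frac1q(A_8^\omega+3h_4'(2p))=\frac12(p)_2$. The contribution is $\frac12p(p)_2t^2$.
* For type $D_5A_1$, $c$ projects to $\epsilon\in\mathrm{Spin}(10)$, and translations act freely on the 10-sets. The contribution is $\frac pqA_{10}^\omega t=\frac8{21}p(p)_3t$.
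* For type $D_6$, we have $c=z+\epsilon$ and $S\cap L'=\langle z\rangle$. By (6), with the two volume elements exchanged, the contribution is $a^\flat t$.

Adding the constant terms from §5 proves Theorem 1. ∎
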